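\documentclass[reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\re}{Re}

\title[Roots inside the cardioid]{A short proof that the independence polynomial
has roots inside the cardioid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peters and Regts found a cardioid-shaped region $U_\Delta$ that is free of roots
of the independence polynomials of rooted Cayley trees, and asked whether it
remains zero-free for all graphs of maximum degree at most $\Delta$. Buys
\cite{Buys} answered this in the negative for $3\le\Delta\le 9$, using the
stability theory of rational maps and a numerical computation for each degree.
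We give a short proof that needs neither, and that applies to every
$\Delta\ge 3$ at once.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{independence polynomial} of a finite simple graph $G$ is
\[
  Z_G(\lambda)=\sum_{I}\lambda^{|I|},
\]
where $I$ runs over the sets of pairwise non-adjacent vertices of $G$. For
$\Delta\ge3$, write $\mathcal{G}_\Delta$ for the class of graphs whose degrees do
not exceed $\Delta$. Domains around the origin on which no $Z_G$ with
$G\in\mathcal{G}_\Delta$ vanishes rule out phase transitions in the hard-core
model and lead to efficient approximation algorithms \cite{Barvinok,PatelRegts}.

Throughout we put $d=\Delta-1$, we write $\D$ for the open unit disc, and we set
\[
  \lambda(\alpha)=\frac{-\alpha\,d^{d}}{(d+\alpha)^{d+1}},
  \qquad U_\Delta=\lambda(\D).
\]
Peters and Regts \cite{PetersRegts} proved that the complete $d$-ary trees, or
rooted Cayley trees, have no roots in $U_\Delta$, and that their roots accumulate
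at every point of $\partial U_\Delta$. They also proved that a neighborhood of the
nonnegative real part of $U_\Delta$ is zero-free for the whole class
$\mathcal{G}_\Delta$, and they asked whether this is true of $U_\Delta$ itself.
For small degrees Buys showed that it is not.

\begin{theorem}[Theorem 3 in the arXiv version of \cite{Buys}]
\label{thm:buys}
If $3\le\Delta\le9$, then $Z_G$ has a root in $U_\Delta$ for some
$G\in\mathcal{G}_\Delta$.
\end{theorem}

Buys attributes the first claim of a negative answer to Rivera-Letelier and
\v{S}tefankovi\v{c}, whose argument we have not seen. His own proof uses the
Ma\~n\'e--Sad--Sullivan theory to produce roots near parameters where certain
rational maps have an indifferent fixed point. He then locates such a parameter in
$U_\Delta$ numerically, for each of the seven degrees. Later Bencs, Buys and
Peters \cite{BBP} obtained the same conclusion for all sufficiently large
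$\Delta$ by studying the limit $\Delta\to\infty$, and they expected it to hold for
every $\Delta$. To our knowledge the degrees in between have remained open. We
prove the following statement, which contains Theorem~\ref{thm:buys}.

\begin{theorem}
\label{thm:main}
For every $\Delta\ge3$ there is a tree $T\in\mathcal{G}_\Delta$ such that $Z_T$
has a root in $U_\Delta$.
\end{theorem}

The proof is self-contained apart from the classical theorems of Montel, Vitali
and Hurwitz, and it involves no numerical work. Several of its ideas have
precedents. Montel's theorem is applied to occupation ratios in
\cite{PetersRegts,Buys}, and the normality of all ratios on a zero-free domain
appears in \cite{BBGPR}. Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c}
\cite[Section~2]{BGGS} use the multivariate tree recursion to generate values all
around a fixed point; Lemma~\ref{lem:small} below is an elementary relative of
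their construction. In the infinite-degree limit, an indifferent fixed point with
multiplier different from $1$ is already the obstruction used in \cite{BBP}.
Finally, it is classical that a cycle splits off from a fixed point when its
multiplier moves away from a root of unity. What we add is the observation that
this cycle can be hit at a parameter \emph{inside} $U_\Delta$.

\section{Setup and strategy}

\subsection{Normalized ratios of rooted trees}

Let $\T$ consist of the empty tree $\emptyset$ and all finite rooted trees in which
every vertex has at most $d$ children. Thus $\T\subseteq\mathcal{G}_\Delta$. Write
$T^-$ for $T$ with its root deleted, with the conventions $\emptyset^-=\emptyset$
and $Z_\emptyset=1$. A nonempty $T\in\T$ consists of a root joined to trees
$T_1,\dots,T_d\in\T$, some of which may be empty. Sorting the independent sets
according to whether they contain the root gives
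\begin{equation}
\label{eq:Z}
  Z_{T^-}=\prod_{j=1}^d Z_{T_j},
  \qquad
  Z_T=\prod_{j=1}^d Z_{T_j}+\lambda\prod_{j=1}^d Z_{T_j^-}.
\end{equation}
In place of the usual occupation ratio $Z_T/Z_{T^-}-1$ we work with the rational
function
\[
  x_T(\alpha)=1-\Bigl(1+\frac{\alpha}{d}\Bigr)
  \frac{Z_T(\lambda(\alpha))}{Z_{T^-}(\lambda(\alpha))}.
\]
Since $(1+\alpha/d)^{d+1}\lambda(\alpha)=-\alpha/d$, the identities
\eqref{eq:Z} become
\begin{equation}
\label{eq:rec}
  x_\emptyset=-\frac{\alpha}{d},
  \qquad
  x_T=F_\alpha(x_{T_1},\dots,x_{T_d}),
\end{equation}
where
\[
  F_\alpha(z_1,\dots,z_d)
  =\frac{\alpha}{d}\left(\frac{1}{(1-z_1)\cdots(1-z_d)}-1\right).
\]
The Cayley trees correspond to iterating $f_\alpha(z)=F_\alpha(z,\dots,z)$. For
$\alpha\ne0$ this is a rational map of degree $d$, and our normalization is chosen
so that
\[
  f_\alpha(0)=0,\qquad f_\alpha'(0)=\alpha.
\]
Superscripts on maps denote iteration.

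\subsection{The family $\X$}

Let $\X$ be the smallest set of rational functions of $\alpha$ that contains $0$
and $-\alpha/d$ and is closed under the operation
\begin{equation}
\label{eq:op}
  (x_1,\dots,x_d)\longmapsto
  \bigl[\alpha\mapsto F_\alpha(x_1(\alpha),\dots,x_d(\alpha))\bigr].
\end{equation}
All these functions vanish at $\alpha=0$, so the operation is always defined.

Our plan is as follows. If $U_\Delta$ were zero-free, then for all $x\in\X$ and
$\alpha\in\D$ the point $x(\alpha)$ would be attracted to $0$ under $f_\alpha$.
However, for $\alpha$ close to $i$ the map $f_\alpha$ has a $4$-cycle close to $0$.
We construct small functions in $\X$ whose values at $i$ point in a dense set of
directions. Each of them lands on such a cycle at a parameter near $i$, and the
direction decides on which side of the unit circle that parameter lies.

\subsection{Normal families}

We use the following standard facts about holomorphic functions on a domain
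$\Omega\subseteq\mathbb{C}$; see for instance \cite{Schiff}.
\begin{itemize}
\item (Montel) A family that omits the values $0$ and $1$, and is bounded at one
point of $\Omega$, is locally bounded.
\item (Vitali) A locally bounded sequence that tends to $0$ on a nonempty open
subset of $\Omega$ tends to $0$ locally uniformly on $\Omega$.
\item (Hurwitz) If $g_k\to g\not\equiv0$ locally uniformly and $g(a)=0$, then for
large $k$ there are zeros $a_k$ of $g_k$ with $a_k\to a$.
\end{itemize}

\section{Properties of the functions in $\X$}

\subsection{Attraction to the fixed point}

\begin{lemma}
\label{lem:attract}
Suppose that no $Z_T$ with $T\in\T$ has a root in $U_\Delta$. Then every $x\in\X$
is holomorphic on $\D$, and $f_\alpha^n(x(\alpha))\to0$ as $n\to\infty$ for every
$\alpha\in\D$.
\end{lemma}

\begin{proof}
By the hypothesis and \eqref{eq:Z}, each $x_T$ is holomorphic on $\D$ and omits
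the value $1$. Since $F_\alpha=\alpha F_1$ and $F_1(0,\dots,0)=0$, there is an
$\varepsilon\in(0,1)$ such that
\begin{equation}
\label{eq:contract}
  |F_\alpha(z_1,\dots,z_d)|\le\tfrac12\max_j|z_j|
  \qquad\text{if } |\alpha|\le\varepsilon \text{ and } \max_j|z_j|\le\tfrac12 .
\end{equation}
Induction on \eqref{eq:rec} gives $|x_T(\alpha)|\le\frac12$ for
$|\alpha|\le\varepsilon$. For nonempty $T$, the recursion also shows that
$x_T(\alpha)\ne-\alpha/d$ on $\D\setminus\{0\}$. So the functions
$(x_T+\alpha/d)/(1+\alpha/d)$ with $T\neq\emptyset$ omit $0$ and $1$ on
$\D\setminus\{0\}$. By Montel's theorem and the bound near $0$, the family
$\{x_T:T\in\T\}$ is locally bounded on $\D$.

Let $\Y$ be the closure of this family under locally uniform convergence on $\D$.
It is again locally bounded. Its members have modulus at most $\frac12$ for
$|\alpha|\le\varepsilon$, so none is identically $1$, and by Hurwitz's theorem they
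all omit $1$. We may therefore pass to the limit in \eqref{eq:rec}, which shows
that $\Y$ is closed under \eqref{eq:op}.

Now let $x\in\Y$. The functions $\alpha\mapsto f_\alpha^n(x(\alpha))$ belong to
$\Y$, and by \eqref{eq:contract} they tend to $0$ for $|\alpha|\le\varepsilon$. By
Vitali's theorem they tend to $0$ locally uniformly on $\D$. In particular
$0\in\Y$. As $-\alpha/d=x_\emptyset\in\Y$ too, we have $\X\subseteq\Y$, and the
lemma follows.
\end{proof}

\subsection{Small values in many directions}

The next lemma makes no assumption about roots. We write $a_k\sim b_k$ if
$a_k/b_k\to1$.

\begin{lemma}
\label{lem:small}
There is a set $C\subseteq\mathbb{C}\setminus\{0\}$, with $\{c/|c|:c\in C\}$ dense
in the unit circle, that has the following property. For each $c\in C$ there are
$u_k\in\X$ such that $u_k\to0$ uniformly on a neighborhood of $i$ and
$u_k(i)\sim c\,d^{-4k}$ as $k\to\infty$.
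\end{lemma}

\begin{proof}
Put $w=\alpha/d$ and consider the two maps
\[
  M_\alpha(z)=F_\alpha(z,0,\dots,0)=\frac{wz}{1-z},
  \qquad
  \varphi_\alpha(z)=F_\alpha\bigl(z,M_\alpha(z),0,\dots,0\bigr).
\]
The second is available because $d\ge2$, and both send $\X$ into itself. Starting
from $y_1=-w$, define $y_{n+1}=M_\alpha(y_n)\in\X$. By induction,
\[
  y_n=\frac{(w-1)\,w^n}{1-w^n}.
\]
Hence $y_n\to0$ uniformly on $|\alpha|\le\frac32$, and
$y_{4k}(i)\sim(i/d-1)\,d^{-4k}$.

Next, $\varphi_\alpha(0)=0$ and $\varphi_\alpha'(0)=w(1+w)$, so that
\[
  \kappa:=\varphi_i'(0)=\frac{-1+di}{d^2}.
\]
The number $\kappa/\overline{\kappa}\in\mathbb{Q}(i)$ differs from $\pm1$ and
$\pm i$, which are the only roots of unity in $\mathbb{Q}(i)$. Thus $\arg\kappa$ is
an irrational multiple of $\pi$, and the set
$C=\{(i/d-1)\kappa^N:N\ge1\}$ has dense arguments.

Given $c=(i/d-1)\kappa^N$, take $u_k(\alpha)=\varphi_\alpha^N(y_{4k}(\alpha))$. The
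function $\varphi_\alpha^N(z)$ is holomorphic near $(\alpha,z)=(i,0)$ and vanishes
for $z=0$, and its $z$-derivative at $(i,0)$ is $\kappa^N$. Both assertions follow.
\end{proof}

\section{Proof of the main theorem}

We will find $u\in\X$ and $\alpha\in\D$ such that $u(\alpha)$ is a nonzero periodic
point of $f_\alpha$. The orbit of such a point does not tend to $0$, so the
hypothesis of Lemma~\ref{lem:attract} must fail. This is the assertion of
Theorem~\ref{thm:main}.

The function
\[
  Q(\alpha,z)=\frac{f_\alpha^4(z)-z}{z}
\]
is holomorphic near $(i,0)$, and $Q(\alpha,0)=\alpha^4-1$. The map $f_i^4$ has
degree $d^4>1$, so it is not the identity. Therefore
$Q(i,z)=bz^m+O(z^{m+1})$ for some $b\ne0$ and $m\ge1$; the values of $b$ and $m$
play no role. Since $\partial_\alpha Q(i,0)=4/i$, we obtain
\begin{equation}
\label{eq:Q}
  Q(\alpha,z)=bz^m\,(1+o(1))+4\Bigl(\frac{\alpha}{i}-1\Bigr)(1+o(1))
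  \qquad\text{as }(\alpha,z)\to(i,0).
\end{equation}

By Lemma~\ref{lem:small} we can choose $c\in C$ with
\[
  \re(bc^m)>0.
\]
Let $u_k\in\X$ be the corresponding functions. Then
$Q(\alpha,u_k(\alpha))\to\alpha^4-1$ uniformly near $i$. By Hurwitz's theorem, for
large $k$ there are parameters $\alpha_k\to i$ such that the points
$z_k=u_k(\alpha_k)$ satisfy $Q(\alpha_k,z_k)=0$. In other words
$f_{\alpha_k}^4(z_k)=z_k$. As $z_k\to0$, equation \eqref{eq:Q} gives
\begin{equation}
\label{eq:alpha}
  \frac{\alpha_k}{i}=1-\frac{b}{4}\,z_k^m\,(1+o(1)).
\end{equation}

In particular $\alpha_k-i=O(|z_k|)$. By Cauchy's estimate $u_k'\to0$ uniformly near
$i$, so $z_k-u_k(i)=o(|z_k|)$. It follows that
$z_k\sim u_k(i)\sim c\,d^{-4k}$, and hence $z_k\ne0$ for large $k$. Substituting
this into \eqref{eq:alpha} yields
\[
  |\alpha_k|=1-\frac14\bigl(\re(bc^m)+o(1)\bigr)\,d^{-4km},
\]
which is less than $1$ for large $k$. For such $k$ we have $\alpha_k\in\D$, and
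$u_k(\alpha_k)$ is a nonzero periodic point of $f_{\alpha_k}$, as required. \qed

\section{Concluding remarks}

It is essential that the boundary point $\alpha=i$ is not real. The functions in
$\X$ have real coefficients, so at $\alpha=\pm1$ they offer only two directions
and Lemma~\ref{lem:small} has no analogue.

Our argument is indirect and does not name a particular tree or root, whereas the
computations in \cite{Buys} give approximate locations of roots for
$\Delta\le9$. Moreover, the trees in \cite{Buys} have the same number of children
at all vertices of a given level, while the two maps in Lemma~\ref{lem:small} use
unequal subtrees. The present proof therefore does not decide whether such
level-regular trees have roots in $U_\Delta$ for every $\Delta\ge10$.

\end{document}
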